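# Pluricanonical Bergman metrics and a problem of Yau

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We study the Finsler metrics $B_m$ which the $L^{2/m}$ pseudonorms induce on a compact manifold with ample canonical bundle. Yau asked how they behave as $m\to\infty$, and how they are related to the Kähler–Einstein metric. We show that they stay uniformly equivalent to that metric. On a curve they converge; we compute the limit, and show that in general it is not Kähler–Einstein. In every higher dimension we give manifolds on which they do not converge.*

## §0 Introduction

Let $X$ be a compact connected complex manifold with $K_X$ ample. A section $s\in H^0(X,mK_X)$, written locally as $f\,dz^{\otimes m}$, defines a volume form $|s|^{2/m}=|f|^{2/m}d\lambda$. Its pseudonorm is $\|s\|=\big(\int_X|s|^{2/m}\big)^{m/2}$. For $v\in T_xX$ we set
$$\kappa_m(x)=\sup_{s\ne0}\frac{|f(x)|^2}{\|s\|^2},\qquad \kappa'_m(x;v)=\sup_{s\neq 0,\ s(x)=0}\frac{|df_x(v)|^2}{\|s\|^2},\qquad B_m(x;v)^2=\frac{\kappa'_m(x;v)}{\kappa_m(x)}.$$
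The last quotient is defined for all large $m$ and is independent of the coordinates. For $m=1$ the formula gives the Bergman metric. Our main result is the following.

**0.1 Theorem.**

*(a) If $\dim X=1$, then $B_m$ converges uniformly to a continuous positive conformal metric $B_\infty$.*

*(b) For all integers $n\ge2$ and $d\ge1$ there are a projective manifold $X$ of dimension $n$ with $K_X$ ample, and a vector $v\in T_xX$, such that the sequence $B_{dm}(x;v)$ has no limit.*

The kernels $\kappa_m$ go back to Narasimhan and Simha [10]; for the role of the pseudonorms in birational geometry see [8]. As Chen and Yang recall in [6], Yau proposed to determine the asymptotic behavior of $B_m$ on compact manifolds and its relation to Kähler–Einstein metrics.

The behavior of $\kappa_m^{1/m}$ is understood through the work of Tsuji [12] and Berman–Demailly [2]. This does not determine that of $B_m$, which is a ratio of two exponentially varying quantities from which no root is extracted. The analogous metrics on bounded domains were studied by Chen and Zhang [7]. The result closest to ours is due to Chen and Yang [6], who prove convergence on bounded planar domains and leave higher dimensions open.

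To describe the limit we need some notation. A metric $\varphi$ on $K_X$ defines a volume form $e^\varphi$, and we call it *normalized* if $\int_Xe^\varphi=1$. The supercanonical density of [12], [2] is
$$\kappa(x)=\sup\{e^{\varphi(x)}:\ \varphi\text{ plurisubharmonic (psh) and normalized}\}.$$
Clearly $\kappa_m\le\kappa^m$. The next statement holds in all dimensions.

**0.2 Theorem.** *There are constants $C$ and $m_0$, depending only on $X$, such that for $m\ge m_0$ we have*
$$\kappa_m\ge C^{-1}\kappa^m,\qquad C^{-1}|v|\le B_m(x;v)\le C|v|,$$
*where $|v|$ is the Kähler–Einstein length.*

Assume now that $X$ is a curve, and let $z$ be a coordinate centered at $x$. We normalize $dd^c$ by $dd^c\log|z|^2=\delta_0$. The supremum defining $\kappa(x)$ is attained by a unique metric $\varphi_x$ (see B.1.2). Define the function $U_x$ and the number $R(x)$ by
$$dd^cU_x=e^{\varphi_x}-\delta_x,\qquad \min_XU_x=0,\qquad R(x)=\lim_{z\to0}\big(U_x+\log|z|^2\big).$$
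Let $\rho$ be the Poincaré metric, equal to $|dz|/(1-|z|^2)$ on the universal cover.

**0.3 Theorem.** *Let $X$ be a curve of genus $g\ge2$.*

*(a) Uniformly on $X$, we have $\kappa_m/\kappa^m\to1$ and $B_m\to B_\infty=e^{-R/2}|dz|$. The limit is continuous.*

*(b) The ratio $B_\infty/\rho$ at $x$ tends to $\sqrt e$ as the injectivity radius at $x$ tends to infinity, uniformly with respect to $X$.*

*(c) In each genus there are curves on which $\max(B_\infty/\rho)/\min(B_\infty/\rho)$ is arbitrarily large.*

**Remarks.**

1) Theorem 0.3(a) contains 0.1(a). The formula for $B_\infty$ is the compact counterpart of the planar formula in [6]. Our use of the extremal metric and its mean value inequality follows that paper.

2) The divergence in 0.1(b) is proved at special points. We do not decide whether $B_m$ converges almost everywhere, nor whether it converges along the multiples of some integer depending on $X$.

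Here is an outline of the proofs. The upper bound in 0.2 follows from an $L^1$ extension estimate, which we derive from the $L^2$ one by the reweighting argument of Berndtsson and Păun [3].

On a curve, a section is almost extremal when its zeros approximate $m\,dd^c\varphi_x$ and the sum of $U_x$ over these zeros is small. The zeros must also satisfy Abel's condition. We show that $U_x$ is so flat at its minima that this condition can be met at arbitrarily small cost.

In dimension two there is a further condition, which is topological. We construct free quotients of products of curves on which it imposes a congruence on $m$. The congruences for $\kappa_m$ and for $\kappa'_m$ are different, so their ratio oscillates.

## §A. Uniform estimates

### §A.1 An extension lemma

Fix a smooth normalized metric $\varphi_0$ on $K_X$ with positive curvature. Fix also a finite atlas such that every point is the center of a unit coordinate ball $\mathbb B$, on which $\varphi_0$ and the Kähler–Einstein metric have uniform bounds. We allow translations and unitary changes of these coordinates, and we identify sections with their coefficients.

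In this section, constants depend only on these data. By the mean value inequality, and by comparison with $\varphi_0$, we have $C^{-1}\le\kappa\le C$.

We use the Ohsawa–Takegoshi theorem [11] in the following form. If $\chi$ is psh on $\mathbb B$ and $H$ is a linear subspace, possibly $\{0\}$, then every holomorphic function on $H\cap\mathbb B$ has an extension $F$ with
$$\int_{\mathbb B}|F|^2e^{-\chi}\le C\int_{H\cap\mathbb B}|F|^2e^{-\chi}.$$

**A.1.1 Lemma.** *There are an integer $k\ge2$ and a constant $C$ with the following property. Let $x\in X$, and let $\chi$ be a psh metric on $lK_X$. Assume one of the following:*

*(i) $\chi(x)>-\infty$. In this case put $c=e^{-\chi(x)}$.*

*(ii) On $\mathbb B$ we have $\chi=\chi'+\log|f|$, where $\chi'$ is psh and finite at $x$, and $f$ is holomorphic with $f(x)=0$ and $\partial_1f(x)\ne0$. In this case put $c=e^{-\chi'(x)}/|\partial_1f(x)|$.*

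*Then there is $\sigma\in H^0(X,(l+k)K_X)$ such that*
$$\sigma(x)=1,\qquad\int_X|\sigma|^2e^{-\chi-(k-1)\varphi_0}\le Cc.$$

*Proof.* We first find $F\in\mathcal O(\mathbb B)$ with $F(0)=1$ and $\int_{\mathbb B}|F|^2e^{-\chi}\le Cc$. In case (i) this is the theorem just quoted.

In case (ii), the restriction of $\chi$ to the $z_1$-axis is $\log|z_1|+\chi''$, where $\chi''$ is subharmonic and $e^{-\chi''(0)}=c$. Extend the value $1$ from the origin to the unit disc, for the weight $\chi''(w^2)$. Taking the even part does not increase the norm, so we may assume that the extension has the form $F_1(w^2)$. Then
$$\int|F_1|^2e^{-\chi''}\frac{d\lambda(z_1)}{|z_1|}=2\int|F_1(w^2)|^2e^{-\chi''(w^2)}d\lambda(w)\le Cc.$$
Extending $F_1$ from the axis to $\mathbb B$ gives $F$.

Let $\theta$ be a fixed cut-off function in $\mathbb B$, equal to $1$ near the origin. For $k$ large, the metric
$$\Psi=\chi+(k-1)\varphi_0+n\theta\log|z|^2$$
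has curvature at least $dd^c\varphi_0$. The $L^2$ estimates for singular metrics [9] give a solution of $\bar\partial u=F\bar\partial\theta$ with $\int_X|u|^2e^{-\Psi}\le Cc$. The pole of $\Psi$ forces $u(x)=0$, and we take $\sigma=\theta F-u$. ∎

### §A.2 Proof of Theorem 0.2

We use two consequences of Hölder's inequality. The first is $\|st\|\le\|s\|\|t\|$. For the second, let $\sigma\in H^0(X,MK_X)$, let $pM\ge2$, and let $\psi$ be a convex combination of normalized metrics. Then $\int e^\psi\le1$, and hence
$$\|\sigma\|^p\le\int_X|\sigma|^pe^{-(pM/2-1)\psi}.\tag{1}$$
We may assume that $v=\partial/\partial z_1$ and that $kK_X$ is very ample.

The lower bound for $\kappa_m$ is obtained as in [2]. Apply A.1.1(i) to $\chi=(m-k)\varphi$, where $\varphi$ is psh and normalized, and then use (1) with $p=2$. This gives $\kappa_m\ge C^{-1}\kappa^{m-k}$. Since $\kappa'_m\ge\kappa_{m-k}\kappa'_k$, both $\kappa_m$ and $\kappa'_m$ are at least $C^{-1}\kappa^m$ for large $m$.

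It remains to prove that $\kappa'_m\le C\kappa^m$. Let $\|s\|=1$ and $s(x)=0$, and assume $a=|\partial_1s(x)|>0$. Put $M=m+2k$. For $\varepsilon>0$ consider the norm
$$I_\varepsilon(\sigma)=\int_X\frac{|\sigma|\,e^{-(k-1)\varphi_0}}{(|s|^2+\varepsilon e^{m\varphi_0})^{1/2}}$$
on $H^0(X,MK_X)$. Let $\sigma_\varepsilon$ minimize it subject to $\sigma(x)=1$.

The weight $\log|\sigma_\varepsilon|+\log|s|$ is a psh metric on $(m+k)K_X$. By A.1.1(ii) there is $\sigma'\in H^0(X,MK_X)$ with $\sigma'(x)=1$ and
$$\int_X\frac{|\sigma'|^2}{|\sigma_\varepsilon||s|}e^{-(k-1)\varphi_0}\le\frac Ca.$$
Minimality and the Cauchy–Schwarz inequality give
$$I_\varepsilon(\sigma_\varepsilon)^2\le I_\varepsilon(\sigma')^2\le\frac Ca\,I_\varepsilon(\sigma_\varepsilon),$$
so that $I_\varepsilon(\sigma_\varepsilon)\le C/a$.

The norms $I_\varepsilon$ increase as $\varepsilon\downarrow0$. Hence a subsequence of the $\sigma_\varepsilon$ converges to some $\sigma$ with $\sigma(x)=1$ and $I_0(\sigma)\le C/a$. Now apply (1) with $p=1$ and
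$$(M/2-1)\psi=\frac m2\log|s|^{2/m}+(k-1)\varphi_0.$$
We obtain $\|\sigma\|\le C/a$. Therefore $a^2\le C^2\kappa_M(x)\le C'\kappa(x)^m$. ∎

## §B. The case of curves

### §B.1 The extremal metric

For a function $U$ and a divisor $D=\sum n_ip_i$ we write $U(D)=\sum n_iU(p_i)$. We state Green's formula for a finite set of poles, since this is the form needed in §C.

**B.1.1 Lemma.** *Let $A$ be a nonempty finite subset of a compact Riemann surface, let $\mu$ be a probability measure with bounded density, and let $dd^cU=|A|\mu-[A]$. Suppose that $dd^cu=t[A]+\eta$, where $\eta$ is a signed measure and $U\in L^1(|\eta|)$. Then*
$$|A|\int u\,d\mu=\sum_{a\in A}(u+tU)(a)+\int U\,d\eta.\tag{2}$$

*Proof.* The function $w=u+tU$ is, up to a constant, the Green potential of $\eta+t|A|\mu$. This defines its values on $A$. By Fubini's theorem and the symmetry of the Green function, $\int w\,dd^cU=\int U\,dd^cw$, which is (2). ∎

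Since $\mu$ has bounded density, $U$ is of class $C^1$ outside $A$.

**B.1.2 Lemma.** *There is a unique normalized psh metric $\varphi=\varphi_x$ with $e^{\varphi(x)}=\kappa(x)$. The function $U=U_x$ vanishes on the support of $\nu=dd^c\varphi$. In particular, $\varphi$ is harmonic near $x$.*

*Proof.* The normalized psh metrics are uniformly bounded above and form a compact set in $L^1$. Evaluation at $x$ is upper semicontinuous on this set, so a maximizer exists. The average of two distinct maximizers would have mass less than $1$, which is impossible.

Put $\mu=e^\varphi$. Choose $y$ with $U(y)=0$ and a metric $\psi$ with $dd^c\psi=(2g-2)\delta_y$, and let $u=\psi-\varphi$. By extremality,
$$tu(x)\le\log\int e^{tu}d\mu\qquad(0<t<1).$$
Letting $t\to0$ gives $u(x)\le\int u\,d\mu$. Since $\varphi(x)$ is finite, $U$ is $\nu$-integrable, and (2) turns this inequality into $\int U\,d\nu\le0$. ∎

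Let $\psi$ be any psh metric which near $x$ equals $t\log|z|^2+\psi^\flat$, where $t\ge0$ and $\psi^\flat$ is subharmonic and finite at $x$. Jensen's inequality, (2) and B.1.2 give
$$\log\int_Xe^\psi\ \ge\ \int(\psi-\varphi)\,d\mu\ \ge\ \psi^\flat(x)-\varphi(x)+tR.\tag{3}$$
Taking $\psi=\log|s|^{2/m}$ and $t=1/m$, we get
$$\kappa'_m(x;\partial/\partial z)\le e^{-R}\kappa(x)^m.\tag{4}$$

### §B.2 Convergence

The next lemma deals with Abel's condition.

**B.2.1 Lemma.** *For every $\varepsilon>0$ there is an integer $k$ such that every divisor class of degree $k$ contains an effective divisor $E$ with $U(E)\le\varepsilon$.*

*Proof.* We first find an effective divisor $D_*=\sum n_iq_i$ of degree $b\ge2g-1$ such that
$$U=o(|w|^{n_i})\tag{5}$$
in a coordinate $w$ centered at $q_i$.

If the support of $\nu$ contains $2g-1$ points, we take these points with $n_i=1$. Then (5) holds because $U$ is $C^1$ and attains its minimum $0$ there.

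Otherwise $\nu=\sum a_i\delta_{q_i}$ with $\sum a_i=2g-2$, and the density of $\mu$ is $O(|w|^{2a_i})$ at $q_i$. The mean of $U$ on the circle $|w|=r$ is then $O(r^{2a_i+2})$. As $U$ is nonnegative and subharmonic near $q_i$, it follows that $U=O(|w|^{2a_i+2})$. We take $n_i=\lfloor a_i\rfloor+1$.

Since $b\ge2g-1$, the Abel map $X^{(b)}\to\operatorname{Pic}^b(X)$ is a projective bundle [1]. Choose a local holomorphic section through $D_*$. Every class of degree $Nb$ has the form $N[D_*]+\xi$, where $\xi$ lies in a fixed bounded subset of the universal cover of $\operatorname{Pic}^0(X)$. For large $N$, let $D_N$ be the value of our section at $[D_*]+\xi/N$.

Near $q_i$, the divisor $D_N$ is defined by a monic polynomial of degree $n_i$ whose other coefficients are $O(1/N)$. Its roots are therefore $O(N^{-1/n_i})$. By (5) we have $U(D_N)=o(1/N)$, uniformly in $\xi$. Take $E=ND_N$ with $N$ large. ∎

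*Proof of 0.3(a).* Fix a smooth area form $\omega$ of mass $1$. Let $G$ be its Green function, so that $dd^cG(\cdot,y)=\delta_y-\omega$ and $\int G(\cdot,y)\,\omega=0$. We write $G\eta$ for the potential of a measure $\eta$.

Let $j\in\{0,1\}$ and $\varepsilon>0$, and take $k$ from B.2.1. The map $y\mapsto G(\cdot,y)\in L^2(\omega)$ is continuous. So we can partition $X$ into Borel sets $Q_1,\dots,Q_l$ whose images have diameter at most $\varepsilon$.

For large $m$, choose integers $N_i\ge0$, with $N_i=0$ whenever $\nu(Q_i)=0$, such that
$$\sum N_i=m(2g-2)-k-j,\qquad |N_i-m\nu(Q_i)|\le k+l+1.$$
Draw $N_i$ independent points from the normalized restriction of $\nu$ to $Q_i$, and let $D^0$ be the divisor formed by all these points. Almost surely $U(D^0)=0$. The random vector $G[D^0]\in L^2(\omega)$ has variance at most $m(2g-2)\varepsilon^2$, and its mean differs from $mG\nu$ by $O(1)$. We can therefore fix $D^0$ with
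$$U(D^0)=0,\qquad\|G([D^0]-m\nu)\|_{L^2}^2\le m(2g-2)\varepsilon^2+O(1).$$
Here and below, $O(1)$ may depend on $\varepsilon$ but not on $m$, and $C$ depends on neither.

By B.2.1 there is an effective $E$ of degree $k$, with $U(E)\le\varepsilon$, such that $D=jx+D^0+E$ belongs to $|mK_X|$. Let $s$ be the section with divisor $D$, scaled so that
$$u:=\log|s|^2-m\varphi=G([D]-m\nu).$$
Then $\|u\|_{L^2}^2\le Cm\varepsilon^2+O(1)$.

The metric $\varphi+u/m$ is psh and $u$ has mean zero. Hence both $e^{\varphi+u/m}$ and $e^\varphi$ are at most $C\omega$. From the inequality $e^t-1-t\le\frac12t^2\max(1,e^t)$ we deduce
$$\log\|s\|^2\le m\int(e^{u/m}-1)\,d\mu\le\int u\,d\mu+C\varepsilon^2+O(1/m).$$
On the other hand, (2) gives
$$\int u\,d\mu=\log|s^{(j)}(x)|^2-m\varphi(x)+jR+U(E).$$
Let $m\to\infty$ and then $\varepsilon\to0$. Together with $\kappa_m\le\kappa^m$ and (4), this proves
$$\kappa_m/\kappa^m\to1,\qquad\kappa'_m/\kappa^m\to e^{-R}.\tag{6}$$

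We now prove continuity and uniformity. Let $x_m\to x$. Any $L^1$ limit point $\tilde\varphi$ of the metrics $\varphi_{x_m}$ satisfies
$$\tilde\varphi(x)\ge\liminf\varphi_{x_m}(x_m)\ge\lim\varphi_x(x_m)=\varphi_x(x),$$
so $\tilde\varphi=\varphi_x$ by B.1.2. The densities $e^{\varphi_{x_m}}$ are uniformly bounded. They therefore converge in $L^2$, and their Green potentials converge uniformly. It follows that $R(x_m)\to R(x)$ in a fixed chart, and that $U_{x_m}\to U_x$ locally uniformly on $X\setminus\{x\}$.

Now repeat the construction of $s$ at the point $x_m$, but take $E$ from B.2.1 applied at $x$. This divisor has fixed degree and lies in the compact set $\{U_x\le\varepsilon\}$, so $U_{x_m}(E)\le\varepsilon+o(1)$. The other estimates are uniform in the point. Thus (6) holds along $x_m$, which proves uniform convergence. ∎

### §B.3 Comparison with the Poincaré metric

Lower bounds for $B_\infty$ will come from (3). For upper bounds, suppose that $w$ is subharmonic on $X\setminus\{x\}$ and equals $-\log|z|^2+w^\flat$ near $x$, with $w^\flat$ harmonic. Formula (2) for $u=-w$, together with $U\ge0$, gives
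$$R\ge w^\flat(x)-\int w\,d\mu.\tag{7}$$

*Proof of 0.3(b).* Write $X=\mathbb D/\Pi$, with $0$ lying above $x$, and assume that the disc $\{|z|<r\}$ embeds in $X$.

The density $e^\varphi$ is subharmonic. Hence $\kappa(x)\le1/(\pi r^2)$, and $\mu(|z|<a)\le a^2/r^2$ for $a\le r$. Applying (7) to $w=\log^+(r^2/|z|^2)$, we obtain $R\ge\log r^2-1$.

For the opposite bound, put $b=(1-r^2)/r^2$ and define
$$g_r=\log\frac{|z|^2}{r^2}+b\log\frac{1-|z|^2}{1-r^2}\qquad(|z|<r),$$
extended by zero to $X$. This function is nonpositive, and it is $C^1$ away from $x$.

Let $\Theta=\sum_{\gamma\in\Pi}|\gamma'|^2$. Given $t>0$ with $\varepsilon:=tb/2\le1/4$, set
$$\psi=(1-\varepsilon)\log\Theta+\varepsilon\log\rho^2+tg_r.$$
The second term compensates the negative curvature of the third. So $\psi$ is a psh metric on $K_X$, and $\psi^\flat(x)\ge0$. Using $\Theta^{1-\varepsilon}\le\sum|\gamma'|^{2(1-\varepsilon)}$ and unfolding, we get
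$$\int_Xe^\psi\le\int_{\mathbb D}(1-|z|^2)^{-2\varepsilon}e^{tg_r}d\lambda,$$
where $g_r$ has been lifted to $\mathbb D$.

The right-hand side is at most $2\pi$. For fixed $t$ it tends to $\pi/(1+t)$ as $r\to1$. By (3), $\limsup R\le-t^{-1}\log(1+t)$. Letting $t\to0$, we conclude that $R\to-1$. ∎

*Proof of 0.3(c).* For a fixed $r$, the last argument with $t$ small bounds $B_\infty/\rho$ below by a constant $c(r)>0$. Every compact hyperbolic surface has a point where the injectivity radius exceeds an absolute constant [4]. So it suffices to make $\min(B_\infty/\rho)$ small.

Take $X$ with a simple closed geodesic of small length $\ell$. By the collar lemma [4], $X$ contains an annulus $\{|\log|z||<L\}$ with $L\ge c/\ell$. The geodesic is the circle $|z|=1$, and $\rho=\ell|dz|/2\pi$ along it. Let $x$ be the point $z=1$, and put
$$w=\max\big(0,\ L-1-\log|z+z^{-1}-2|\big).$$
This function has compact support in the annulus, and $w^\flat(x)=L-1$ in the coordinate $z-1$.

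The distribution of $\log|z|$ under $\mu$ has a convex density, because $|z|^2e^\varphi$ is subharmonic. Hence $\mu(|\log|z||<a)\le a/L$. Moreover, $w\le L-|\log|z||$ where $|\log|z||\ge2$. On the rest of the annulus, $e^\varphi$ is bounded by an absolute constant. Consequently $\int w\,d\mu\le L/2+C$.

By (7), $R\ge L/2-C$. So $B_\infty/\rho\le C\ell^{-1}e^{-c/(4\ell)}$ at $x$, and this tends to zero with $\ell$. ∎

## §C. Divergence in higher dimensions

### §C.1 A potential on the sphere

**C.1.1 Lemma.** *Let $k\ge8$, and let $\sigma_k$ be the probability measure on $\mathbb C$ proportional to*
$$|w-1|^{-1-2/k}\,|w+1|^{-1}\,d\lambda(w).$$
*Then $V_k(w)=\int\log|w-p|^2d\sigma_k(p)$ attains its minimum only at $w=1$.*

*Proof.* On $\mathbb P^1$ the measure $\sigma_k$ has an $L^q$ density for some $q>1$, and $dd^cV_k=\sigma_k-\delta_\infty$. So $V_k$ is continuous on $\mathbb C$ and tends to $+\infty$ at infinity.

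Let $w\notin[-1,1]$. Choose a line strictly separating $w$ from this segment. Let $H$ be the open half-plane containing the segment, and let $*$ denote reflection in the line. The density of $\sigma_k$ satisfies $\sigma_k(p)>\sigma_k(p^*)$ on $H$. Thus
$$V_k(w)-V_k(w^*)=\int_H\log\frac{|w-p|^2}{|w^*-p|^2}\,\big(\sigma_k(p)-\sigma_k(p^*)\big)\,d\lambda(p)>0.$$
Hence all the minima lie in $[-1,1]$.

Substitute $p=(\zeta+\zeta^{-1})/2$, with $|\zeta|<1$. The measure becomes a multiple of $|1-\zeta|^{-4/k}|\zeta|^{-2+2/k}d\lambda(\zeta)$. Its moments $c_l=\int\zeta^l\,d\sigma_k$ are positive, because $(1-\zeta)^{-2/k}$ has positive Taylor coefficients. Since
$$p-\cos\theta=\frac{(1-\zeta e^{i\theta})(1-\zeta e^{-i\theta})}{2\zeta},$$
we have
$$V_k(\cos\theta)=\text{const}-4\sum_{l\ge1}\frac{c_l}{l}\cos l\theta.$$
The termwise integration is legitimate because $\log(1-|\zeta|)$ is integrable. The right-hand side is minimal only when $\cos\theta=1$. ∎

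### §C.2 The surfaces

Our examples are isogenous to a product, in the terminology of [5]. Let $N\ge3$ be odd. Let $\Gamma$ be the dihedral group of order $2N$, generated by a rotation $\tau$ and a reflection $\iota$. Consider the elliptic curve
$$Y:\ y^2=t^3-t,$$
with origin $O$ at infinity, and let $P=(0,0)$. We have $\operatorname{div}t=2P-2O$.

We define two connected Galois covers of $Y$ with group $\Gamma$.

- The cover $\pi:S\to Y$ is given by sending the two standard generators of $\pi_1(Y\setminus\{O\})$ to $\iota$ and $\tau$. Their commutator has order $N$. So $\pi$ is branched only at $O$, with index $N$.
- The cover $\pi':S'\to Y$ is branched at $O$ and $P$. We send the two handle generators to $\tau$ and $1$, and the loops around $O$ and $P$ to $\iota$. Both indices equal $2$.

These curves have genus $N$ and $N+1$ respectively. Among the nontrivial elements of $\Gamma$, only rotations have fixed points on $S$, and only reflections have fixed points on $S'$. So the diagonal action is free, and
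$$X=(S\times S')/\Gamma$$
is a smooth projective surface with ample canonical bundle.

Put $A=\pi^{-1}(O)=\{x,\bar x\}$ and $A'=\pi'^{-1}(O)$. Fix $x'\in A'$ and a coordinate $z$ on $S$ centered at $x$. Since $|A'|=N$, the group $\Gamma$ acts transitively on $A\times A'$. The rotation $\tau$ fixes $x$ and $\bar x=\iota x$. Its derivatives at these points are $\zeta$ and $\zeta^{-1}$, where $\zeta$ is a primitive $N$-th root of unity.

Let $Z=\pi^{-1}(P)$ and $Z'=\pi'^{-1}(P)$, and consider the invariant differentials
$$\eta=c\,\pi^*\big(t^{(N-1)/2}(dt/y)^N\big),\qquad\eta'=c'\,\pi'^*\big(t\,(dt/y)^4\big).$$
Counting orders shows that they are holomorphic, with zero sets $Z$ and $Z'$. Choose $c$ and $c'$ so that
$$\mu=e^\varphi:=|\eta|^{2/N},\qquad\mu'=e^{\varphi'}:=|\eta'|^{1/2}$$
are probability measures.

The function $w=1-2t^2$ has degree $4$ on $Y$, and it pulls $\sigma_k$ back to a multiple of $|t|^{1-4/k}|dt/y|^2$. Define
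$$U=\frac{V_{4N}(w\circ\pi)-V_{4N}(1)}{4N},\qquad U'=\frac{V_8(w\circ\pi')-V_8(1)}8.$$
Then
$$dd^cU=2\mu-[A],\qquad dd^cU'=N\mu'-[A'].$$
By C.1.1 these functions are nonnegative, and they vanish exactly on the finite sets $Z$ and $Z'$. Those sets carry $dd^c\varphi$ and $dd^c\varphi'$. We put $R=\lim_{z\to0}(U+\log|z|^2)$.

### §C.3 The defect of a section

We study $B_m$ at the image of $(x,x')$, in the direction $\partial/\partial z$. We work with invariant sections on $S\times S'$ and compute their pseudonorms there. This changes $\kappa_m$ and $\kappa'_m$ by the same factor.

Let $j\in\{0,1\}$. Let $s$ be an invariant $m$-canonical form such that $s(\cdot,x')$ vanishes to order exactly $j$ at $x$, and put
$$u=\log|s|^2-m(\varphi+\varphi').$$
By transitivity, the value of $u(\cdot,a')+jU$ at $a$ is the same for all $(a,a')\in A\times A'$. It equals
$$q=\log|\partial_z^js(x,x')|^2-m\varphi(x)-m\varphi'(x')+jR.$$
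We call $\Delta(s)=\log\|s\|^2-q$ the *defect* of $s$, and we denote by $\Delta_j(m)$ its infimum over all such sections. By definition,
$$B_m^2=\exp\big(-R+\Delta_0(m)-\Delta_1(m)\big).\tag{8}$$

For $p\in S$ outside a finite set, formula (2) on $S'$ gives
$$J(p):=\int u(p,\cdot)\,d\mu'-\frac1N\sum_{a'\in A'}u(p,a')=\frac1N\,U'\big(\operatorname{div}s(p,\cdot)\big)\ge0.\tag{9}$$
By Jensen's inequality, $\log\|s\|^2\ge\iint u\,d\mu\,d\mu'$. Integrating (9), and applying (2) on $S$ to each $u(\cdot,a')$, we obtain
$$\Delta(s)\ge\int_SJ\,d\mu+\frac1{2N}\sum_{a'\in A'}U\big(\operatorname{div}s(\cdot,a')-jA\big).\tag{10}$$
Both terms on the right are nonnegative.

**C.3.1 Proposition.** *Let $j\in\{0,1\}$, and let $m\to\infty$ through multiples of $4$.*

*(i) Along the integers for which $N$ divides $m+j$, we have $\Delta_j(m)\to0$.*

*(ii) Along the other integers, we have $\liminf\Delta_j(m)>0$.*

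*Proof of (i).* For $j=0$, the section $\eta^{m/N}\otimes\eta'^{m/4}$ has defect zero.

For $j=1$, fix a large integer $m_1\equiv-1\pmod N$, and put $l=((N-1)m_1-1)/N$. Choose an $l$-torsion point $P_l\in Y$ at distance $O(1/l)$ from $P$. There is a meromorphic function $h$ on $Y$ with divisor $lP_l-lO$. The invariant differential $s_1=\pi^*\big(h\,(dt/y)^{m_1}\big)$ has divisor $A+l\pi^*P_l$. Take
$$s=s_1\eta^{(m-m_1)/N}\otimes\eta'^{m/4}.$$
For this section, $u=\log|s_1|^2-m_1\varphi$ does not depend on $m$. As $m\to\infty$, formula (2) gives
$$\log\|s\|^2=m\log\int e^{u/m}d\mu\ \longrightarrow\ \int u\,d\mu=q+\frac l2\,U(\pi^*P_l).$$
The cover $\pi$ is unramified over $P$, and $U$ is $C^1$ near $Z$, where it attains its minimum $0$. Hence $U(\pi^*P_l)=o(1/l)$. We conclude by letting $m_1\to\infty$.

*Proof of (ii).* Consider a sequence of sections $s$, of degrees $m$ divisible by $4$, with $\Delta(s)\to0$. We show that eventually $N$ divides $m+j$.

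The second term in (10) tends to zero. Therefore:

$(*)$ On any given compact subset of $S\setminus Z$, the divisor of $s(\cdot,a')$ is eventually equal to $jA$, for every $a'\in A'$.

We claim also:

$(**)$ On any given compact subset of $\big(S\setminus(Z\cup A)\big)\times(S'\setminus Z')$, the section $s$ eventually has no zeros.

To prove this, let $D=\operatorname{div}s$, and let $T\times T'$ be a compact product set in this domain. The forms $\mu$ and $\mu'$ are smooth and positive near $T$ and $T'$. We bound the area of $D$ in $T\times T'$ by bounding the areas of its two projections, counted with multiplicities.

For the first projection, $U'$ has a positive lower bound on $T'$. So (9) and (10) give
$$\int_{D\cap(T\times T')}\mathrm{pr}_1^*\mu\le C\int J\,d\mu\to0.$$

For the second, choose a smooth function $\theta\ge0$, equal to $1$ on $T$, with compact support in $S\setminus(Z\cup A)$. The metric $\varphi$ is harmonic near this support. Hence
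$$\theta\big(\operatorname{div}s(\cdot,p')\big)=\int_Su(\cdot,p')\,dd^c\theta$$
for almost every $p'\in S'$, and also for $p'\in A'$. By $(*)$, this quantity is eventually zero for $p'\in A'$. Since $|dd^c\theta|\le C\mu$, we get
$$\int_{D\cap(T\times T')}\mathrm{pr}_2^*\mu'\le\int_{S'}\theta\big(\operatorname{div}s(\cdot,p')\big)\,d\mu'(p')=\int_SJ\,dd^c\theta\le C\int J\,d\mu\to0.$$

Thus the area of $D$ tends to zero on compact subsets of the domain. By Lelong's inequality, a curve through the center of a coordinate ball of radius $r$ has area at least $\pi r^2$ in that ball. This proves $(**)$.

We now derive the congruence. Over $S'\setminus Z'$, write $s=s_{p'}\otimes\eta'^{m/4}$, where $s_{p'}\in H^0(S,mK_S)$ depends holomorphically on $p'$. The invariance of $s$ gives $\tau^*s_{\tau p'}=s_{p'}$. Put $\sigma=s_{\tau x'}$ and
$$H=\frac{s_{x'}}{s_{\tau x'}}=\frac{\tau^*\sigma}{\sigma}.$$

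Let $Q\subset S$ be the complement of the preimage of a small open disc around $P$. It is connected and $\tau$-invariant. By $(*)$, the function $H$ is eventually holomorphic and nowhere zero on $Q$.

Let $Q_1$ be obtained from $Q$ by removing small open discs around $x$ and $\bar x$. Since $Z'$ is finite, we can join $x'$ to $\tau x'$ by a path in $S'\setminus Z'$. As $p'$ runs along this path, $(**)$ shows that $s_{p'}/s_{\tau x'}$ is eventually a homotopy from $H$ to $1$ through maps $Q_1\to\mathbb C^*$. The map $\pi_1(Q_1)\to\pi_1(Q)$ is onto, so $H=e^F$ for a continuous function $F$ on $Q$.

The product of the functions $H\circ\tau^i$, for $0\le i<N$, equals $1$. Hence $\sum_iF\circ\tau^i$ is constant on $Q$. Evaluating this sum at the two fixed points gives $F(x)=F(\bar x)$, and so $H(x)=H(\bar x)$.

But $\sigma$ is an $m$-differential vanishing to order $j$ at both points. Therefore
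$$H(x)=\zeta^{m+j},\qquad H(\bar x)=\zeta^{-(m+j)}.$$
As $N$ is odd, it must divide $m+j$. ∎

### §C.4 Proof of Theorem 0.1(b)

Choose an odd prime $N$ which does not divide $d$. Among the multiples of $4d$, infinitely many are congruent to $0$ modulo $N$, and infinitely many are congruent to $-1$. By (8) and C.3.1,
$$\limsup_{\substack{4d\,\mid\,m\\ m\equiv0\ (N)}}B_m^2\ <\ e^{-R}\ <\ \liminf_{\substack{4d\,\mid\,m\\ m\equiv-1\ (N)}}B_m^2.$$
This proves the theorem for $n=2$.

For $n>2$, let $X_1$ be a product of $n-2$ curves of genus $2$, and fix $x_1\in X_1$. Let $s$ be an $m$-canonical form on $X\times X_1$. Apply the definition of $\kappa_m^{X_1}$ on each fiber $\{p\}\times X_1$, and integrate over $p\in X$. This gives
$$\|s(\cdot,x_1)\|^2\le\kappa_m^{X_1}(x_1)\,\|s\|^2,$$
with equality for product sections whose second factor is extremal at $x_1$.

Consequently, at points of $X\times\{x_1\}$ and in directions tangent to $X$, both $\kappa_m$ and $\kappa'_m$ are those of $X$ multiplied by $\kappa_m^{X_1}(x_1)$. The metric $B_m$ is therefore the same as on $X$ in these directions, and the divergence persists. ∎
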